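\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cH}{\mathcal H}

\title{On convolution with measures on convex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper studies $L^p\to L^{dp}$ bounds for convolution with a measure on the boundary of an arbitrary convex body in $\R^d$. No smoothness, algebraic structure or multiplicity bound is assumed. For $p>d$, the range of exponents is shown to be determined, for every measure, by an Oberlin-type condition on its Gauss image. For every $p$, the same condition with its exponent doubled is sufficient. This gives the exact range of estimates, uniform over all convex bodies, for the powers $\kappa^\gamma$ of the Gaussian curvature with $2/(d+2)\le\gamma<1$. The affine case $\gamma=1/(d+1)$ is not settled.
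\end{abstract}

\section{Introduction}

Let $K\subset\R^d$, $d\ge2$, be a convex body, and let $\sigma$ be surface measure on $\partial K$. The outer unit normal $n(\xi)$ is unique on a Borel set $\Sigma\subset\partial K$ of full measure, and it is continuous there. The object of study is the inequality
\begin{equation}\label{strong}
\|\mu*f\|_{L^q(\R^d)}\le C\|f\|_{L^p(\R^d)},\qquad q=dp,
\end{equation}
for nonnegative measures $\mu$ on $\partial K$, together with its restricted weak-type form
\begin{equation}\label{rwt}
\int_F\mu*\chi_E\le C|E|^{1/p}|F|^{1/q'}.
\end{equation}
For the sphere, the admissible pairs $(1/p,1/q)$ fill the triangle with vertices $(0,0)$, $(1,1)$ and $(\frac d{d+1},\frac1{d+1})$ \cite{littman}. The relation $q=dp$ describes one side of this triangle, and duality gives a second.

Smooth convex hypersurfaces of finite type were treated through Fourier decay by Iosevich, Sawyer and Seeger \cite{iss}. D.~Oberlin \cite{oberlin} found a geometric route to the vertex $q=d+1$. He deduced \eqref{rwt} from a bound on the measures of boxes, provided that certain auxiliary maps have bounded generic multiplicity. Gressman showed that conditions of Oberlin's kind characterize the boundedness of determinant functionals \cite{det}, and extended Oberlin's theorem \cite{sublevel}. For operators with algebraic defining functions, he later reduced inequalities like \eqref{strong} to testing on ellipsoids \cite{testing}. The convolution arguments in these papers control the number of points common to $d$ translates of the hypersurface, either by hypothesis or by B\'ezout's theorem.

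Two translates of a convex curve cross transversally at most twice, so in the plane this is no obstacle. For $d\ge3$, convexity gives no such bound, even for small $C^2$ perturbations of the paraboloid (proposition \ref{example}). The question is whether a curvature condition alone still decides the matter.

For $\mu=w\sigma$, the relevant condition is that
\begin{equation}\label{curved}
\int_{\{\xi:\,n(\xi)\in B\}}w^{p'}\,d\sigma\le A|B|^a
\quad\text{for all compact convex }B=-B\subset\R^d.
\end{equation}
By John's theorem, centered ellipsoids suffice. In the language of \cite{det}, the Gauss image of $w^{p'}\sigma$ is $d$-curved at the origin with exponent $a$. The main result answers the question for $p>d$.

\begin{theorem}\label{equiv}
Let $p>d$, $q=dp$, and $\mu=w\sigma$, where $w$ is the characteristic function of a Borel subset of $\partial K$. The following are equivalent:
\begin{enumerate}
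\item Condition \eqref{curved} holds with $a=1/(q-d)$ and some $A<\infty$.
\item Inequality \eqref{rwt} holds for all Borel sets $E,F$.
\item Inequality \eqref{rwt} holds for all Borel sets $E$ and all ellipsoids $F$.
\end{enumerate}
The best constants satisfy $C\approx A^{1/p'}$, with implied constants depending only on $d$ and $p$.
\end{theorem}

\begin{corollary}\label{allmeasures}
Let $\mu$ be any finite Borel measure on $\partial K$, and let $p_0\ge d$. Then \eqref{strong} holds for every $p\in(p_0,\infty)$ if and only if $\mu=w\sigma$ and, for every such $p$, \eqref{curved} holds with $a=1/(dp-d)$ and some $A<\infty$.
\end{corollary}

For the remaining exponents, necessity and sufficiency differ by a factor of two in $a$.

\begin{theorem}\label{double}
Let $1<p<\infty$ and $q=dp$. If \eqref{strong} holds, then $\mu=w\sigma$ and \eqref{curved} holds with $a=1/(q-d)$. If \eqref{curved} holds with $a=2/(q-d)$, then \eqref{strong} holds for $\mu=w\sigma$ with $C\lesssim_{d,p}A^{1/p'}$.
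\end{theorem}

The proofs occupy section \ref{proofsec}. Section \ref{othersec} treats powers of the Gaussian curvature, the multiplicity hypothesis, and a discrete analogue. Three comments may be made first.
\begin{enumerate}
\item The case $q=d+1$ of the question is Oberlin's problem for affine surface measure on an arbitrary convex hypersurface. This paper falls short of it. The sufficiency of \eqref{curved} with $a=1/(q-d)$ is not proved here for $d+1\le q\le d^2$.
\item The substitute for B\'ezout's theorem is the classical fact that distinct vertices of a convex set have disjoint normal cones. Used once, it gives theorem \ref{double}. For theorem \ref{equiv}, a large multiplicity is traded for a larger Jacobian by exchanging one translate of $K$ for a translate of $-K$.
\item The $d$-fold change of variables is Oberlin's \cite{oberlin}. The configurations are built by Christ's method of refinements \cite{christ}. The shrinking of convex sets in lemma \ref{select}(a) is adapted from Christ's work on quasiextremals \cite{quasi}.
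\end{enumerate}

\section{The proof of the equivalence}\label{proofsec}

Implied constants depend only on $d$ and $p$. Write $\B$ for the Euclidean unit ball, $[S]$ for the closed symmetric convex hull of $S$, and $\|\cdot\|_B$ for the norm whose unit ball is a symmetric convex body $B$. The following facts will be used repeatedly.
\begin{enumerate}
\item[(F1)] $\max_{b_i\in B}|\det(b_1,\dots,b_{d-1},z)|\approx|B|\,\|z\|_B$.
\item[(F2)] If $b_1,\dots,b_d\in B$ and $|\det(b_1,\dots,b_d)|\gtrsim|B|$, then $B\subset C[b_1,\dots,b_d]$.
\item[(F3)] If $B$ contains a Euclidean unit vector, then $|RB\cap\B|\lesssim R^{d-1}|B|$ for all $R>0$.
\item[(F4)] For a linear form $\ell\ne0$, the part of $B$ where $|\ell|\le(2d)^{-1}\max_B|\ell|$ has volume at most $|B|/2$.
\end{enumerate}
The first two follow from John's theorem and Cramer's rule. The third follows by projecting along the unit vector. The fourth holds because the central section parallel to $\ker\ell$ is the largest, and $B$ contains a double cone over it.

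\begin{lemma}\label{cones}
Let $K_1,\dots,K_d$ be convex bodies, let $\xi_j$ range over the regular boundary points of $K_j$, and let $n_j$ be the outer unit normal at $\xi_j$. The map
\[
\Psi(x,\xi_1,\dots,\xi_d)=(x-\xi_1,\dots,x-\xi_d)\in\R^{d^2}
\]
has Jacobian $|\det(n_1,\dots,n_d)|$. At two distinct points of one fiber of $\Psi$ where this Jacobian is nonzero, the open cones spanned by $n_1,\dots,n_d$ are disjoint.
\end{lemma}

\begin{proof}
The differential is $(v,\tau_1,\dots,\tau_d)\mapsto(v-\tau_j)_j$, with $\tau_j\perp n_j$. Splitting the $j$-th factor of the target as $\R n_j\oplus n_j^\perp$ makes it block triangular, which gives the Jacobian.

If $x-\xi_j=\tilde x-\tilde\xi_j$ for all $j$, then $u=\tilde x-x$ satisfies $n_j\cdot u\le0\le\tilde n_j\cdot u$ by convexity. A vector $e$ in both open cones therefore has $e\cdot u=0$. Since $e$ is a strictly positive combination of the $n_j$, every $n_j\cdot u$ vanishes. Hence $u=0$.
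\end{proof}

The simplices with vertices $0,n_1,\dots,n_d$ coming from one fiber thus have disjoint interiors, and they lie in $\B$. The area formula for the Lipschitz map $\Psi$ gives, for $f_j\ge0$,
\begin{equation}\label{detsq}
\int_{\R^d}\int|\det(n_1,\dots,n_d)|^2\prod_{j=1}^df_j(x-\xi_j)\,d\sigma(\xi_j)\,dx\le d!\,|\B|\prod_{j=1}^d\|f_j\|_1 .
\end{equation}

\begin{proof}[Proof of theorem \ref{double} and of $3\Rightarrow1$ in theorem \ref{equiv}]
Let $B$ be a centered ellipsoid with polar $B^\circ$, and let $W\subset\partial K$ be compact. The Minkowski content of a closed rectifiable set equals its Hausdorff measure \cite[3.2.39]{federer}. After a linear change of variables, this says that
\[
\lim_{\delta\to0}\frac{|\delta B^\circ-W|}{2\delta}=\int_W\|n\|_B\,d\sigma .
\]
Take $F=\delta B^\circ$ and $E=F-W$. Then $\mu*\chi_E\ge\mu(W)$ on $F$, and $|F|\approx\delta^d/|B|$. Since $d/q=1/p$, inequality \eqref{rwt} yields
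\[
\mu(W)\lesssim C|B|^{1/q}\sigma(W)^{1/p}
\]
whenever $n\in B$ almost everywhere on $W$. The choice $B=\B$ shows that $\mu=w\sigma$. If $w$ is a characteristic function, taking $W\subset\{w=1\}$ gives \eqref{curved} with $a=p'/q=1/(q-d)$ and $A\lesssim C^{p'}$.

If \eqref{strong} holds, test it on $\sum_ic_i\chi_{F-W_i}$, where $c_i\ge0$ and the $W_i\subset\{n\in B\}$ are finitely many disjoint compact sets. The sets $F-W_i$ are disjoint for small $\delta$, so
\[
\sum_ic_i\mu(W_i)\lesssim C|B|^{1/q}\Big(\sum_ic_i^p\sigma(W_i)\Big)^{1/p}.
\]
Duality gives \eqref{curved} again.

For sufficiency, normalize $A=1$, and put $\nu=w^{p'}\sigma$ and $a=2/(q-d)$. Every centered ellipsoid $B$ satisfies
\begin{equation}\label{test}
\int\|n\|_B^{-da}\,d\nu\lesssim|B|^a .
\end{equation}
Indeed, by homogeneity its longest semiaxis may be taken to be $1$. Then $\|n\|_B\ge1$, and (F3) gives $\nu\{\|n\|_B\le2^j\}\lesssim(2^{j(d-1)}|B|)^a$. Summing over $j\ge0$ proves \eqref{test}.

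The next claim is a form of the reverse determinant inequality of \cite{det}. For $g\ge0$,
\begin{equation}\label{reverse}
\Big(\int g\,d\nu\Big)^{q}\lesssim\int|\det(n_1,\dots,n_d)|^2\prod_{j=1}^dg(\xi_j)^p\,d\nu(\xi_j).
\end{equation}
It may be assumed that $g$ is bounded and that $\rho=g\nu$ is a probability measure. Put $\zeta=g^{(p-1)/2}n$ and $Q=\int\zeta\zeta^T\,d\rho$. The right side of \eqref{reverse} equals $d!\det Q$. The matrix $Q$ is invertible, because \eqref{curved} gives zero mass to the normals in any hyperplane through the origin.

By Chebyshev's inequality, $\zeta$ lies in $B=\{z:z^TQ^{-1}z\le2d\}$ with $\rho$-probability at least $1/2$. Where it does, $g\le\|n\|_B^{-2/(p-1)}=\|n\|_B^{-da}$. So \eqref{test} gives $1\lesssim|B|^a\approx(\det Q)^{a/2}$, which proves \eqref{reverse}.

Finally, for $f\ge0$, apply \eqref{reverse} to $g(\xi)=f(x-\xi)w(\xi)^{1-p'}$ on $\{w>0\}$. Here $\int g\,d\nu=\mu*f(x)$ and $g^p\,d\nu\le f(x-\xi)^p\,d\sigma$. Integrating in $x$ and using \eqref{detsq} gives \eqref{strong}.
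\end{proof}

The remaining implication of theorem \ref{equiv} requires two ways of replacing a set of normals by a convex set in which it is not concentrated.

\begin{lemma}\label{select}
Suppose that $\mu\{n\in B\}\le|B|^a$ for all compact convex $B=-B$. Let $H\subset\Sigma$ be compact, let $N=[n(H)]$, and let $\epsilon,v>0$.
\begin{enumerate}
\item[(a)] Put $J=1+\log_2^+(|N|/v)$. Either $\mu(H)\le J\epsilon+v^a$, or there is a symmetric convex body $B\subset N$ with $|B|\ge v$ and $\mu\{\xi\in H:n\notin B\}\le J\epsilon$ which has the following property. For every $r$-linear form $L$, the tuples in $H^r$ with normals in $B$ and
\[
|L(n_1,\dots,n_r)|\ge(2d)^{-r}\max_{B^r}|L|
\]
have $\mu^r$-measure at least $\epsilon^r$.
\item[(b)] Either $\mu(H)\le\epsilon$, or there is a compact symmetric convex set $P\subset N$ with $\mu\{\xi\in H:n\notin P\}\le d\epsilon$ such that, for every linear form $\ell$,
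\[
\mu\{\xi\in H:|\ell(n)|\ge(2d)^{-1}\max_P|\ell|\}\ge\epsilon .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), begin with $B=N$, and stop if ever $|B|<v$. If the stated property fails for some linear form $\ell$, replace $B$ by its part where $|\ell|\le(2d)^{-1}\max_B|\ell|$. This discards mass less than $\epsilon$ and, by (F4), at least halves the volume.

Within $J$ steps, either $|B|<v$, which gives the first alternative, or the property holds for $r=1$. For general $r$, start from a tuple maximizing $|L|$ and replace its entries one at a time.

For (b), suppose that $\mu(H)>\epsilon$. Let $\mathcal E$ be the set of $\ell$ with $\mu\{\xi\in H:|\ell(n)|>1\}\le\epsilon$. It contains the unit ball. It is closed and bounded by Fatou's lemma, since $\mu\{\ell(n)=0\}=0$ for $\ell\ne0$.

Choose $\ell_1,\dots,\ell_d\in\mathcal E$ with maximal determinant, and put $P=N\cap\bigcap_i\{|\ell_i|\le1\}$. This discards mass at most $d\epsilon$. Each $\ell\in\mathcal E$ is a combination of the $\ell_i$ with coefficients in $[-1,1]$, so $\max_P|\ell|\le d$. Thus $\max_P|\ell|=2d$ implies $\ell\notin\mathcal E$, and the assertion follows by homogeneity.
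\end{proof}

In (a) it suffices to examine rational forms, by upper semicontinuity. All other choices, here and below, are maximizers over compact sets. They can therefore be made to depend measurably on parameters.

\begin{proof}[Proof of theorem \ref{equiv}]
The implication $2\Rightarrow3$ is trivial, so only $1\Rightarrow2$ remains. Dilating $K$ by $t$ multiplies $A$ by $t^{d-1}$ and the best constant in \eqref{rwt} by $t^{(d-1)/p'}$. Hence it may be assumed that $A=1$. The hypothesis $p>d$ says exactly that
\begin{equation}\label{range}
d(d-1)a<1 .
\end{equation}

Fix $E,F$ of finite measure. Give $\R^d\times\Sigma$ the measure $m=dx\,d\mu$, and regard $(x,\xi)$ as an edge joining $x$ to $y=x-\xi$. Let $\mathcal G$ be the set of edges with $x\in F$ and $y\in E$. Put
\[
I=m(\mathcal G),\qquad\lambda=I/|F|,\qquad\lambda'=I/|E|,
\]
and assume that $I>0$. Then \eqref{rwt} is equivalent to
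\begin{equation}\label{goal}
|F|\lambda^{d+1/a}\lesssim|E|^d .
\end{equation}
For $\cH\subset\mathcal G$, write
\[
\cH_x=\{\xi:(x,\xi)\in\cH\},\qquad\cH^y=\{\xi:(y+\xi,\xi)\in\cH\},
\]
and put $N_x=[n(\cH_x)]$ and $N^y=[n(\cH^y)]$. Both are subsets of $\B$.

\medskip\noindent\emph{Step 1: the choice of scale.}
Call $\cH$ \emph{$V$-flat} if
\[
|\det(n(\xi_1),\dots,n(\xi_{d-1}),n(\xi'))|\le V
\]
whenever an edge of $\cH$ joins $x$ to $y$, each $\xi_j\in\cH_x$, and $\xi'\in\cH^y$. By multilinearity and (F1), such an edge then satisfies
\begin{equation}\label{confine}
N^y\subset CV|B|^{-1}B\quad\text{for every symmetric convex body }B\subset N_x .
\end{equation}
Since $N^y$ contains a unit vector and $N_x\subset\B$, it follows that
\begin{equation}\label{degree}
|N_x|\lesssim V,\qquad\mu(\cH_x)\lesssim V^a .
\end{equation}

Let $M(V)$ be the supremum of the measures of the $V$-flat Borel subsets of $\mathcal G$. Then $M(V)=I$ for $V\ge1$. By \eqref{degree}, $M(V_0)\le I/2$ for $V_0=c\lambda^{1/a}$ with $c$ small. Since $\sum_{k\ge1}(4k^2)^{-1}<1/2$, there is a $k\ge1$ such that $V=2^kV_0$ satisfies
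\[
M(V)-M(V/2)\ge I/(4k^2).
\]
By inner regularity, fix a compact $V$-flat set $\cH$ with $m(\cH)\ge M(V/2)+I/(8k^2)$. From now on, $\lessapprox$ denotes inequality up to a factor $Ck^C$.

\medskip\noindent\emph{Step 2: pruning.}
For $x\in F$, apply lemma \ref{select}(a) to $\cH_x$ with
\[
v^a=\lambda/(100k^2),\qquad\epsilon=c\lambda k^{-3}.
\]
By \eqref{degree}, $J\lesssim k$, so $J\epsilon\le\lambda/(100k^2)$ if $c$ is small. Call the resulting body $B_x$. For $y\in E$, apply lemma \ref{select}(b) to $\cH^y$ with parameter $\epsilon'=\lambda'/(100dk^2)$, and call the resulting set $P_y$.

An edge of $\cH$ \emph{survives} if $B_x$ and $P_y$ both exist and contain its normal. The other edges have total measure at most $3I/(100k^2)$. Put $R_x=V/|B_x|$. Then $R_x\lessapprox2^k$, and \eqref{confine} gives
\begin{equation}\label{confine2}
N^y\subset CR_xB_x\quad\text{for every edge of $\cH$ at $x$.}
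\end{equation}

Call a surviving edge \emph{wide} if $|\det(b_1,\dots,b_{d-1},z)|>V/2$ for some $b_j\in B_x$ and $z\in P_y$. The surviving edges that are not wide form a $(V/2)$-flat set. By the choice of $\cH$, the wide edges have measure at least $I/(12k^2)$. By (F1), each wide edge has a vector $z\in P_y$ with $\|z\|_{B_x}\ge c_0R_x$, where $c_0>0$ depends only on $d$. Put $C_0=2/c_0$.

\medskip\noindent\emph{Step 3: the case of bounded $R_x$.}
Suppose that at least half of the measure of the wide edges lies over the set $F_1=\{x:R_x\le C_0\}$. By \eqref{degree}, $|F_1|\gtrapprox2^{-ka}|F|$. Consider the tuples $(x,\xi_1,\dots,\xi_d)$ with
\[
x\in F_1,\qquad\xi_j\in\cH_x,\qquad|\det(n_1,\dots,n_d)|\ge cV .
\]
Since $|B_x|\gtrsim V$ on $F_1$, lemma \ref{select}(a) shows that for small $c$ they have measure $\gtrapprox2^{-ka}|F|\lambda^d$. The map $\Psi$ sends them into $E^d$.

Suppose that one such tuple, based at $x_*$, lies over $(y_1,\dots,y_d)$. Every tuple in that fiber has $n_j\in N^{y_j}\subset CB_{x_*}$, by \eqref{confine2}. The associated simplices have disjoint interiors and volume $\gtrsim V\gtrsim|B_{x_*}|$. So the fiber contains $O(1)$ tuples.

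Since $\mu\le\sigma$, the area formula gives $V2^{-ka}|F|\lambda^d\lessapprox|E|^d$. As $V\approx2^k\lambda^{1/a}$ and $a<1$, this implies \eqref{goal}.

\medskip\noindent\emph{Step 4: configurations for large $R_x$.}
Otherwise, the set $\mathcal W$ of wide edges with $R_x>C_0$ has $m(\mathcal W)\gtrapprox I$. For each such edge, choose $z\in P_y$ of maximal $B_x$-norm, and put $u=u(x,\xi)=z/\|z\|_{B_x}$. Since $\|z\|_{B_x}\ge2$,
\[
u\in N^y,\qquad\|u\|_{B_x}=1,\qquad|u|\le1/2 .
\]
A set $\mathcal T$ of tuples $(x,\xi_0,\xi_1,\dots,\xi_{d-1},\xi')$ will now be built in three stages. Write $y_j=x-\xi_j$, $n_j=n(\xi_j)$, $n'=n(\xi')$, and $u_j=u(x,\xi_j)$ for $j=0,1$.

First, take $\xi_0,\xi_1\in\mathcal W_x$ with $\|u_0-u_1\|_{B_x}\le c_1$, where $c_1$ is a small constant. The unit sphere of any norm on $\R^d$ splits into $O(c_1^{-d})$ sets of diameter at most $c_1$. By Cauchy--Schwarz, the triples $(x,\xi_0,\xi_1)$ have measure
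\[
\gtrsim m(\mathcal W)^2/|F|\gtrapprox I\lambda .
\]

Second, $n_1\in B_x\subset\B$, so $\|n_1\|_{B_x}=1$ and, for all real $t$,
\[
\|u_0-tn_1\|_{B_x}\ge\max(1-|t|,\,|t|-1/2)\ge1/4 .
\]
By John's theorem, $n_1$ and $u_0$ extend to $d$ vectors of $B_x$ with determinant $\gtrsim|B_x|$. Lemma \ref{select}(a) then supplies a set of $(\xi_2,\dots,\xi_{d-1})\in\cH_x^{d-2}$ of measure at least $\epsilon^{d-2}$, with normals in $B_x$, on which
\[
|\det(n_1,\dots,n_{d-1},u_0)|\ge c_2|B_x| .
\]
(For $d=2$ there is nothing to choose.) The constant $c_2$ does not depend on $c_1$. So $c_1$ may be fixed small enough that also
\begin{equation}\label{span}
|\det(n_1,\dots,n_{d-1},u_1)|\ge c_2|B_x|/2 .
\end{equation}

Third, the linear form $\det(n_1,\dots,n_{d-1},\cdot)$ takes a value at least $c_2c_0R_x|B_x|=c_2c_0V$ on $P_{y_0}$. Lemma \ref{select}(b) supplies a set of $\xi'\in\cH^{y_0}$ of measure at least $\epsilon'$ on which
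\begin{equation}\label{jac}
|\det(n_1,\dots,n_{d-1},n')|\gtrsim V .
\end{equation}
Altogether, $\mathcal T$ has measure $\gtrapprox I\lambda^{d-1}\lambda'$.

\medskip\noindent\emph{Step 5: counting.}
Put $x'=y_0+\xi'\in F$. For fixed $\xi_0$, the map
\[
(x,\xi_1,\dots,\xi_{d-1},\xi')\mapsto(y_1,\dots,y_{d-1},x')
\]
is, up to a translation, the map $\Psi$ for the bodies $K,\dots,K,-K$. Let $\mathcal N(\xi_0,y_1,\dots,y_{d-1},x')$ be the number of tuples of $\mathcal T$ with the indicated data. By \eqref{jac} and the area formula,
\begin{equation}\label{area}
VI\lambda^{d-1}\lambda'\lessapprox\int_{E^{d-1}}\int_F\int\mathcal N\,d\mu(\xi_0)\,dx'\,dy_1\cdots dy_{d-1}.
\end{equation}

Fix $y_1,\dots,y_{d-1}$ arising from at least one tuple, and put
\[
D=[N^{y_1}\cup\dots\cup N^{y_{d-1}}].
\]
This set depends only on the $y_j$. For every tuple with these $y_j$, it contains $n_1,\dots,n_{d-1}$ and $u_1$. Hence \eqref{span}, (F2) and \eqref{confine2} give
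\[
B_x\subset CD,\qquad D\subset CR_xB_x\cap\B .
\]
By (F3), $|D|\lesssim R_x^{d-1}|B_x|=R_x^{d-2}V\lessapprox2^{k(d-1)}\lambda^{1/a}$. Therefore the set $Z=\{\xi:n(\xi)\in CD\}$ satisfies
\begin{equation}\label{mass}
\mu(Z)\lessapprox2^{k(d-1)a}\lambda .
\end{equation}
Since $n_0\in B_x$, the function $\mathcal N$ vanishes unless $\xi_0\in Z$.

Now fix $\xi_0$ and $x'$ as well. A tuple with these data is determined by its base point $x$. Attach to it the simplex $\Delta_x$ with vertices
\[
0,\ n_1,\ \dots,\ n_{d-1},\ -n'/(CR_x).
\]
By \eqref{confine2} and \eqref{jac}, $\Delta_x\subset B_x$ and $|\Delta_x|\gtrsim|B_x|$. By lemma \ref{cones}, these simplices have disjoint interiors.

Attach to it also the set $\Omega_x$ of $(\eta_2,\dots,\eta_d)$ with normals in $B_x$ and
\[
|\det(n_0,n(\eta_2),\dots,n(\eta_d))|\ge c|B_x| .
\]
Then $\Omega_x\subset Z^{d-1}$. Since $\|n_0\|_{B_x}=1$, (F1) and lemma \ref{select}(a) give $\mu^{d-1}(\Omega_x)\ge\epsilon^{d-1}$ for small $c$.

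A given $(\eta_2,\dots,\eta_d)$ lies in $\Omega_x$ for only $O(1)$ base points $x$. Indeed, put $S=[n_0,n(\eta_2),\dots,n(\eta_d)]$. For each such $x$, (F2) gives $S\subset B_x\subset CS$. So $\Delta_x$ occupies a fixed proportion of $CS$, and disjointness bounds the number of $x$. It follows that
\[
\mathcal N\lesssim(\mu(Z)/\epsilon)^{d-1}\lessapprox2^{k(d-1)^2a}.
\]

Inserting this and \eqref{mass} into \eqref{area} gives
\[
VI\lambda^{d-1}\lambda'\lessapprox2^{kd(d-1)a}|E|^{d-1}|F|\lambda .
\]
Substitute $V\approx2^k\lambda^{1/a}$, $I=\lambda|F|$ and $\lambda'=\lambda|F|/|E|$ to obtain
\[
|F|\lambda^{d+1/a}\le Ck^C2^{-k(1-d(d-1)a)}|E|^d .
\]
By \eqref{range}, the coefficient is bounded in $k$. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of corollary \ref{allmeasures}]
Necessity is part of theorem \ref{double}. For sufficiency, fix $p_0<r<p$, and let $A$ be the constant in \eqref{curved} for the exponent $r$. For $j\in\mathbb Z$, put $G_j=\{2^j\le w<2^{j+1}\}$.

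The function $\chi_{G_j}$ satisfies \eqref{curved} with constant $2^{-jr'}A$. By theorem \ref{equiv}, convolution with $\mu|_{G_j}$ is of restricted weak type $(r,dr)$, uniformly in $j$. Its norm on $L^\infty$ is
\[
\mu(G_j)\le C\min\big(2^j\sigma(\partial K),\,2^{j(1-r')}A\big),
\]
which decays geometrically as $|j|\to\infty$. Real interpolation gives $L^p\to L^{dp}$ bounds that are summable in $j$.
\end{proof}

\section{Relations to earlier work}\label{othersec}

The measures most studied in connection with Oberlin's condition are those damped by curvature. Let $\kappa$ be the Gaussian curvature of $\partial K$, which exists almost everywhere by Alexandrov's theorem. The measure $\kappa\sigma$ is the absolutely continuous part of the curvature measure \cite{schneider}, so its Gauss image is dominated by surface measure on the unit sphere. Consequently,
\begin{equation}\label{gauss}
\int_{\{n\in B\}}\kappa\,d\sigma\le d\,|B\cap\B|
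\end{equation}
for every compact convex $B=-B$.

\begin{theorem}
Let $\frac2{d+2}\le\gamma<1$ and $1\le r,s\le\infty$. The inequality
\[
\|(\kappa^\gamma\sigma)*f\|_s\le C\|f\|_r
\]
holds with one constant for all convex bodies in $\R^d$ if and only if
\[
\frac1r-\frac1s=\frac{(d-1)(1-\gamma)}d,\qquad\frac1r\ge1-\gamma,\qquad\frac1s\le\gamma .
\]
\end{theorem}

\begin{proof}
Balls of varying radius force the equality. The triangle for the unit sphere then forces the two inequalities.

Conversely, take $p'=1/\gamma$, $q=dp$ and $w=\kappa^\gamma$. Then $a=2/(q-d)=2(1-\gamma)/(d\gamma)\le1$. By \eqref{gauss}, condition \eqref{curved} holds with a dimensional constant. Theorem \ref{double} gives the endpoint $(1/r,1/s)=(1-\gamma,(1-\gamma)/d)$. Duality, applied to $-K$, gives the other endpoint, and interpolation gives the segment.
\end{proof}

Oberlin's problem asks for the same statement at $\gamma=1/(d+1)$, where the segment shrinks to the vertex of the triangle. For that measure, theorem \ref{double} yields half of the expected gain in $1/p-1/q$. Indeed, take $q=2(d+1)$. H\"older's inequality and \eqref{gauss} give \eqref{curved} with $a=2/(d+2)$ and $A\lesssim\sigma(\partial K)^{d/(d+2)}$. Hence, for every convex body,
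\[
\|(\kappa^{1/(d+1)}\sigma)*f\|_{2(d+1)}\lesssim\sigma(\partial K)^{\frac d{2(d+1)}}\|f\|_{2(d+1)/d}.
\]

A bound on the multiplicity of $\Psi$ would give \eqref{detsq} with the first power of the determinant. The next example shows that no power below two is possible. So theorem \ref{equiv} cannot be obtained by improving \eqref{detsq}.

\begin{proposition}\label{example}
For $d\ge3$ and $\beta<2$, inequality \eqref{detsq} with $|\det|^\beta$ in place of $|\det|^2$ does not hold uniformly, even with $K_1=\dots=K_d$ and with normals restricted to graphs close to a fixed paraboloid in $C^2$.
\end{proposition}

\begin{proof}
Let $z_1,\dots,z_{d-1}\in\R^{d-2}$ be affinely independent, and let $z_d$ be a further point. Let $\chi$ be a bump function equal to $1$ near $z_d$ and to $0$ near the other $z_j$. For small $c$ and large $t$, the function
\[
\phi(z,s)=|z|^2+s^2+ct^{-2}\chi(z)\sin(ts)
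\]
is convex, and the perturbation is $O(c)$ in $C^2$. Let $K$ be the epigraph of $\phi$, truncated at a fixed large height.

Put $y_j=-(z_j,0,|z_j|^2)$. For $|s|\le1$ with $\sin(ts)=0$, the point $x=(0,s,s^2)$ lies on all $d$ translates $y_j+\partial K$. The normals there are proportional to $(2z_j,2s,-1)$ for $j<d$, and to $(2z_d,2s\pm c/t,-1)$ for $j=d$. Their determinant has size comparable to $c/t$, and there are about $t$ such points.

Take the $f_j$ to be approximate identities at the $y_j$. By the area formula, the left side of the proposed inequality is at least a constant times $t\cdot t^{1-\beta}$. This is unbounded.
\end{proof}

Lemma \ref{cones} also has a discrete counterpart. For $d=2$, it is the sumset bound of Elekes, Nathanson and Ruzsa \cite{enr}.

\begin{proposition}
If $X\subset\R^d$ is the vertex set of a convex polytope and $Y\subset\R^d$ is finite, then $\#(X+Y)\gtrsim_d\#X\,(\#Y)^{1/d}$.
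\end{proposition}

\begin{proof}
The claim is trivial when $\#X$ is bounded. Otherwise, choose a generic normal in the interior of the normal cone at each vertex. At least half of these normals lie in one open half-space.

B\'ar\'any's selection lemma \cite{barany} states that, for a large set of $N$ points in general position in $\R^{d-1}$, some point is interior to $\gtrsim N^d$ of the simplices they span. Applied in an affine chart of that half-space, it gives a vector $e$ lying in the open cone spanned by the normals for $\gtrsim(\#X)^d$ tuples $(\xi_1,\dots,\xi_d)\in X^d$.

The proof of lemma \ref{cones} shows that $(y,\xi_1,\dots,\xi_d)\mapsto(y+\xi_1,\dots,y+\xi_d)$ is injective when $y\in Y$ and the tuple is one of these. Its values lie in $(X+Y)^d$, which gives the bound.
\end{proof}

\end{document}
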